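# Negative Superfluid Fraction of Arbitrarily Large Interacting Trapped Fermi Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** A few trapped fermions can respond to slow rotation more strongly than a rigid body, which makes their superfluid fraction negative. For interacting atoms, the evidence has come from numerical work on a handful of particles. This paper proves that the anomaly persists in arbitrarily large spin-imbalanced gases. If the minority radius is less than $1/\sqrt2$ of the majority radius, a finite fraction of the orbitals at the Fermi energy avoids the minority cloud. These orbitals give an explicit lower bound on the canonical moment of inertia, whatever the state of the interacting core. With a fixed number of minority atoms and any fixed attractive Gaussian potential, the superfluid fraction is negative at any prescribed temperature for a finite fraction of all large particle numbers. With a finite minority concentration and repulsion at fixed gas parameter, it is negative in open shells below an explicit temperature that does not depend on the particle number. Interactions of either sign and any strength are covered when a wall confines the minority.

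---

The response to rotation is a common test of superfluidity in very different systems. A superfluid follows a slowly turning container only in part, so its moment of inertia falls below the rigid-body value [1]. This reduction signals pairing in nuclei [2], Bose exchange in helium clusters [3], and superfluidity in resonant atomic Fermi gases [4].

Yan and Blume showed that trapped fermions can deviate in the opposite direction [5]. They found a negative superfluid fraction for up to ten non-interacting atoms and for three and four interacting atoms. They traced it to low-lying states with finite angular momentum and regarded it as a feature of small systems. Later path integral studies found the same behavior for a few dipoles [6] and for electrons in quantum dots [7]. For many independent fermions, related shell oscillations are well known from orbital magnetism and rotating gases [8–10]. Interactions, however, split the oscillator shells. At fixed gas parameter, the mean-field splitting in a balanced gas grows as $N^{1/3}$ and eventually exceeds the shell spacing [11]. Neither line of work therefore decides whether a large interacting gas can show the anomaly.

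This paper proves that it can. The mechanism is geometric. Orbits at the Fermi energy are ellipses whose squared semi-axes add up to $R^2$, where $R$ is the majority radius. Nearly circular orbits thus stay close to $R/\sqrt2$ and miss a sufficiently small minority cloud. They remain degenerate however strongly the core interacts, and they carry the largest angular momenta in the shell. The fully polarized rim of an imbalanced gas is familiar as an ideal-gas thermometer [12], and the ratio $1/\sqrt2$ appears in the classical dynamics of a Fermi shell around a core [13]. Here this picture is turned into a bound on the exact many-body response, Eq. (9). Its consequences for the superfluid fraction are Eqs. (15), (17), and (20).

We consider $N_1$ majority and $N_2$ minority atoms of equal mass in an isotropic harmonic trap, with $N=N_1+N_2$. We set $\hbar$, $k_B$, the mass, and the trap frequency $\omega$ to one. The Hamiltonian is the finite-range model of Ref. [5],

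$$
H=\sum_{j=1}^{N_1}h(\mathbf r_j)+\sum_{k=1}^{N_2}h(\mathbf x_k)+\sum_{j=1}^{N_1}W_X(\mathbf r_j),\qquad
W_X(\mathbf r)=\sum_{k=1}^{N_2}V(\mathbf r-\mathbf x_k). \tag{1}
$$

Here $h=(p^2+r^2)/2$, $V(\mathbf r)=U_0e^{-r^2/2r_0^2}$, and $X$ collects the minority positions. The level $\epsilon_n=n+3/2$ of $h$ contains the angular momenta $l=n,n-2,\dots$, with projections $m$. The superfluid fraction and the quantum and classical moments of inertia are [5,14]

$$
n_s=1-\frac{I_{\rm q}}{I_{\rm c}},\qquad I_{\rm q}=\frac{\langle M^2\rangle}{T},\qquad I_{\rm c}=\frac23\langle\mathcal R^2\rangle, \tag{2}
$$

where $M$ is the total angular momentum projection and $\mathcal R^2=\sum_jr_j^2+\sum_kx_k^2$. Averages are canonical, with partition function $Z=Z(N_1,N_2)$.

We say that $N_1$ has Fermi energy $\mu$ if it maximizes $Z(N_1,N_2)e^{\mu N_1/T}$ at fixed $N_2$. Since $V$ is bounded, such an $N_1$ exists for every $\mu$. We put $R=\sqrt{2\mu}$. Asymptotic statements refer to $\mu\to\infty$, with $T$ and $r_0$ bounded above and with $1/T$, $N_2$, and $|U_0|$ bounded by fixed powers of $\mu$. A quantity is *negligible* if it decays faster than every power of $\mu$. The letter $c$ denotes positive constants independent of $\mu$.

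The non-interacting gas provides the benchmark. Let $\phi_n=\{4\cosh^2[(\epsilon_n-\mu)/2T]\}^{-1}$. Poisson summation gives

$$
G\equiv\sum_{n\in\mathbb Z}\phi_n=T\Big[1+2\sum_{k\ge1}\frac{2\pi^2kT}{\sinh(2\pi^2kT)}\cos\big(2\pi k(\mu-\tfrac32)\big)\Big]. \tag{3}
$$

For one ideal component in the grand canonical ensemble, $\langle M^2\rangle\simeq\mu^4G/12$ and $I_{\rm c}\simeq\mu^4/12$. Hence $n_s\to1-G/T$, which is the known shell effect. When $\mu$ coincides with a level, $G$ exceeds both $1/4$ and $T$.

We now include the interaction, starting with an inequality for finite systems. Choose a finite set $\mathcal A$ of majority orbitals made of complete multiplets with $l\ge1$, and let $P$ be the projector onto it. Let $d_n$ be the number of these orbitals in shell $n$, let $S_n$ be their sum of $m^2$, and let $\Lambda=\sum_{\mathcal A}|m|$. Define $w(X)=2\|W_XP\|_1$, using the one-body trace norm, and $\delta=2\langle w\rangle/T$. *If $N_1$ has Fermi energy $\mu$, then*

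$$
\langle M^2\rangle\ge\sum_{n:\,d_n>0}S_n\Big(e^{-\delta}\phi_n-\frac2{d_n}\Big)-\Lambda^2\sqrt{2\delta}. \tag{4}
$$

To prove this, put $Q=1-P$ and define $H'$ by replacing each $W_X$ in Eq. (1) with $QW_XQ$ and adding $w(X)$ once. The operator $D=W_X-QW_XQ=PW_X+QW_XP$ has trace norm at most $w(X)$. By the Pauli principle, the eigenvalues of $\sum_jD_j$ are sums of eigenvalues of $D$, each used at most once. Therefore, for every majority number,

$$
0\le H'-H\le2w. \tag{5}
$$

In particular, $Z'\le Z$ for every majority number, where primes refer to $H'$. The relative entropy of the two Gibbs states $\Gamma$ and $\Gamma'$ equals $\langle H'-H\rangle/T+\ln(Z'/Z)$. It is at most $\delta+\ln(Z'/Z)$, and by Pinsker's inequality [15] it is at least $\frac12\|\Gamma-\Gamma'\|_1^2$. At the given $N_1$, this yields

$$
Z'\ge e^{-\delta}Z,\qquad\|\Gamma-\Gamma'\|_1\le\sqrt{2\delta}. \tag{6}
$$

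In $H'$ the orbitals of $\mathcal A$ are exactly free. Fix a shell, drop its index, and let $j$ be the number of atoms in its $d$ selected orbitals. Then $Z'(N_1)=\sum_j\binom dje^{-j\epsilon/T}Y(N_1-j)$, where $Y\ge0$ accounts for everything else. Put $A_+=(d-j)/(j+1)$ and $A_-=j/(d-j+1)$. Shifting $j$ by one in this sum gives

$$
Z'(N_1\pm1)\ge e^{\mp\epsilon/T}\langle A_\pm\rangle'\,Z'(N_1).
$$

On the other hand, the choice of $N_1$ and Eq. (6) give $Z'(N_1\pm1)\le Z(N_1\pm1)\le e^{\delta\mp\mu/T}Z'(N_1)$. Thus

$$
\langle A_\pm\rangle'\le e^{\delta\pm(\epsilon-\mu)/T}. \tag{7}
$$

Adding these two bounds, we find

$$
\langle A_++A_-+2\rangle'=\Big\langle\frac{(d+1)(d+2)}{j(d-j)+d+1}\Big\rangle'\le\frac{e^\delta}{\phi}. \tag{8}
$$

Since $d\ge3$, Jensen's inequality gives $\langle j(d-j)\rangle'/[d(d-1)]\ge e^{-\delta}\phi-2/d$.

Write $M=M_{\mathcal A}+M_{\rm rest}$ and condition on the numbers $j$ in all shells. In $\Gamma'$, the occupied orbitals of each shell then form a uniformly random subset, independent of the other shells and of $M_{\rm rest}$. Such a subset contributes zero mean and variance $Sj(d-j)/[d(d-1)]$ to $M_{\mathcal A}$. Hence $\langle M_{\mathcal A}^2\rangle'$ is at least the sum in Eq. (4).

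It remains to return to $\Gamma$. The function $F(M)=\min(M^2,2\Lambda^2)$ satisfies $F(y+z)+F(y-z)\ge2z^2$ for $|z|\le\Lambda$. The conditional distribution of $M_{\mathcal A}$ is symmetric and $|M_{\mathcal A}|\le\Lambda$, so $\langle F\rangle'\ge\langle M_{\mathcal A}^2\rangle'$. By Eq. (6), $\langle M^2\rangle\ge\langle F\rangle\ge\langle F\rangle'-\Lambda^2\sqrt{2\delta}$. This proves Eq. (4).

Next, we choose the orbitals. We say that the minority is *confined to $\zeta R$* if, for each fixed $\zeta'>\zeta$, the probability of finding any minority atom beyond $\zeta'R$ is negligible. *If the minority is confined to $\zeta R$ with $\zeta<1/\sqrt2$, then, for either sign and any strength of the interaction,*

$$
I_{\rm q}\ge\frac{\mu^4}{12T}\big[(1-\lambda^4)G-o(1)\big],\qquad\lambda=2\zeta\sqrt{1-\zeta^2}. \tag{9}
$$

For the proof, take $\zeta<\zeta_1<\zeta_2<\zeta_3<1/\sqrt2$ and $2\zeta_3\sqrt{1-\zeta_3^2}<\lambda'<1$. Let $\mathcal A$ contain the orbitals with $|\epsilon_n-\mu|\le\sqrt\mu$ and $l\ge\lambda'\mu$. Their reduced radial functions obey $g''=qg$ with $q=l(l+1)/r^2+r^2-2\epsilon_n$. For $y=r^2/\mu\le2\zeta_3^2$ and large $\mu$,

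$$
q\ge\mu\,\frac{\lambda'^2-1+(1-y)^2}{y}-2\sqrt\mu\ge c\mu .
$$

Since $g$ and $g'$ can be taken positive near the origin, $g(r+t)\ge g(r)\cosh(t\sqrt{c\mu})$ as long as $r+t\le\zeta_3R$. Taking $t=(\zeta_3-\zeta_2)R$ shows that the weight of each orbital inside $\zeta_2R$ is exponentially small in $\mu$.

If all minority atoms lie inside $\zeta_1R$, then $W_X$ is exponentially small outside $\zeta_2R$. So is $w\le2\sum_{\psi\in\mathcal A}\|W_X\psi\|$. For the remaining configurations, whose probability is negligible, $w$ is bounded by a power of $\mu$. Thus $\delta$ and the last term of Eq. (4) are negligible. Summing over $l$ in steps of two gives

$$
d_n\simeq\tfrac12\mu^2(1-\lambda'^2),\qquad S_n\simeq\tfrac1{12}\mu^4(1-\lambda'^4).
$$

The terms $S_n/d_n$ add up to $O(\mu^{5/2})$. Letting $\lambda'$ decrease to $\lambda$ proves Eq. (9).

The bound is most useful when $\mu$ is near a level, and many particle numbers have this property. Suppose that one system has two Fermi energies $\mu<\mu'$, with $|\mu-\epsilon_n|\le\gamma T$ for a fixed $\gamma>0$. We have $A_+A_-=1-(d+1)/[j(d-j)+d+1]$, which lies in $[0,1]$. Use Eq. (7) at $\mu'$ for $A_+$ and at $\mu$ for $A_-$. The Cauchy–Schwarz inequality and Eq. (8) then give

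$$
e^{\delta-(\mu'-\mu)/2T}\ge\sqrt{\langle A_+\rangle'\langle A_-\rangle'}\ge\langle A_+A_-\rangle'\ge1-\frac{e^\delta}{(d+2)\phi}. \tag{10}
$$

Hence $\mu'-\mu=O(T/\mu^2)$. As $\mu$ crosses the window $|\mu-\epsilon_n|\le\gamma T$, it therefore selects at least $c\mu^2$ different systems. This is a finite fraction of the capacity of a shell.

To establish confinement, we use a thermal version of Agmon's localization argument [16]. Single out one atom. Let $Z_b$ be the partition function of $H$ on wave functions that vanish when this atom is within a distance $b$ of the origin, with antisymmetry imposed only among the other atoms. *If $Z_b\le e^{-\Delta/T}Z$ with $\Delta>0$, then the probability $p(r)$ of finding this atom beyond $r$ satisfies*

$$
p\big((1+\eta)b\big)\le e^{-\Delta/2T}+\Big(\frac{k^2}{\eta^2b^2\Delta}\Big)^k \tag{11}
$$

*for all $\eta>0$ and all integers $k\ge1$.* This is negligible when $b^2$ and $\Delta$ are at least $c\mu$.

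To see this, let $\chi$ be a function of the atom's radius that rises linearly from $0$ at $r\ge b$ to $1$ at $r+\sigma$. For an eigenstate $\Psi_i$ of energy $E_i$,

$$
\langle\chi\Psi_i|H|\chi\Psi_i\rangle=E_i\|\chi\Psi_i\|^2+\tfrac12\big\||\nabla\chi|\Psi_i\big\|^2 .
$$

Moreover, $\sum_i|\chi\Psi_i\rangle\langle\chi\Psi_i|\le1$. Applying Jensen's inequality to each vector $\chi\Psi_i$, and then to the sum over $i$, gives

$$
Z_b\ge Z\langle\chi^2\rangle\exp\Big[-\frac{\langle|\nabla\chi|^2\rangle}{2T\langle\chi^2\rangle}\Big]. \tag{12}
$$

It follows that $\Delta\le-T\ln\langle\chi^2\rangle+\langle|\nabla\chi|^2\rangle/(2\langle\chi^2\rangle)$. One of the two terms is at least $\Delta/2$, so

$$
p(r+\sigma)\le\langle\chi^2\rangle\le\max\big\{e^{-\Delta/2T},\ p(r)/(\sigma^2\Delta)\big\}.
$$

Iterating $k$ times with $\sigma=\eta b/k$ proves Eq. (11).

We need two further estimates. The first concerns the density of the orbitals with energy at most $E$. Uniformly in $\mathbf x$,

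$$
\rho_E(\mathbf x)=\frac{(2E-x^2)_+^{3/2}}{6\pi^2}+o(E^{3/2}). \tag{13}
$$

Indeed, Mehler's formula shows that $E^{-3/2}e^{-\tau h/E}(\mathbf x,\mathbf x)\to(2\pi\tau)^{-3/2}e^{-\tau y/2}$ whenever $x^2/E\to y\in[0,\infty]$. Equation (13) then follows from the continuity theorem for Laplace transforms [17].

The second estimate bounds the size of the cloud. Let $H_0$ be $H$ without the interaction, and put $\Phi=-T\ln Z-\mu N_1-\mu_2N_2$ with $0\le\mu_2\le\mu$. Suppose that $H\ge H_0-O(1)N_1$ and $\Phi\le-\mu^4/24+o(\mu^4)$. An ideal component with trap frequency $\sqrt{1-t}$ has grand potential $-\mu^4(1-t)^{-3/2}/24+o(\mu^4)$. We apply the Gibbs variational principle to $H_0-t\mathcal R^2/2$, with both chemical potentials raised by $u$ and with $\Gamma$ as the trial state. For fixed $0\le t<1$ and $0\le u\le\mu$, this gives

$$
\frac t2\langle\mathcal R^2\rangle+uN\le\frac1{24}\Big[\frac{(\mu+u)^4+(\mu_2+u)^4}{(1-t)^{3/2}}-\mu^4\Big]+o(\mu^4). \tag{14}
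$$

The choice $t=0$, $u=\mu$ shows that $N=O(\mu^3)$.

Our first application extends the $(2,1)$ system of Ref. [5] to a large majority. *Fix $N_2$ and any attractive Gaussian potential, with no restriction on its scattering length. Then*

$$
n_s\le1-\frac{G-o(1)}{T}. \tag{15}
$$

By Eq. (3), $G>T$ in a window around every level. Together with Eq. (10) and $N=O(\mu^3)$, this shows that at any fixed temperature the values of $N_1$ with $n_s<0$ have positive lower density among the integers. In the $(2,1)$ system, strong attraction removes the low-temperature divergence of $n_s$ [5]. For large $N_1$, no fixed attraction removes the anomaly.

To prove Eq. (15), we show that the minority is confined to $\zeta R$ for every $0<\zeta<1/\sqrt2$. Fix a small $\eta>0$ and let $\Pi$ project onto $h\le(1+\eta)\mu$. The Cauchy–Schwarz inequality gives

$$
|W_X|\le(1+\eta)\Pi|W_X|\Pi+(1+\eta^{-1})N_2|U_0|(1-\Pi).
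$$

By the Pauli principle, the first term summed over the majority atoms is at most its trace. Therefore

$$
H\ge\widetilde H_1+\sum_k\big[h(\mathbf x_k)-B(\mathbf x_k)\big],\qquad B=(1+\eta)\,|V|*\rho_{(1+\eta)\mu}. \tag{16}
$$

Here $\widetilde H_1$ describes an ideal majority gas whose levels above $(1+\eta)\mu$ are lowered by a constant. Its grand partition function at chemical potential $\mu$ equals the ideal one, $\Xi_0$, up to a factor $1+o(1)$. Put $B_0=(2\mu)^{3/2}\int|V|/(6\pi^2)$. Equations (13) and (16) give, for one minority atom beyond $b=\zeta R$,

$$
T\ln\big(Z_be^{\mu N_1/T}/\Xi_0\big)\le B_0\big[N_2-1+(1-\zeta^2)^{3/2}+O(\eta)+o(1)\big].
$$

For a lower bound on $Z$, let $\Xi=\sum_KZ(K,N_2)e^{\mu K/T}$. As a trial state, take the ideal grand canonical majority gas times an ideal minority ground state. With Eq. (13), this gives $T\ln(\Xi/\Xi_0)\ge N_2B_0[1-o(1)]$. The terms of $\Xi$ with $K>\mu^4$ sum to at most $e^{-\mu^5/T}\sum_KZ(K,N_2)e^{2\mu K/T}\le e^{[-\mu^5+O(\mu^4)]/T}$, which is less than the $K=0$ term. The largest term thus obeys $Ze^{\mu N_1/T}\ge\Xi/(\mu^4+2)$.

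For small $\eta$, the two bounds give $\Delta\ge c\mu^{3/2}$. Equation (11) proves confinement, so Eq. (9) holds with arbitrarily small $\lambda$. Finally, $H\ge H_0-|U_0|N_2N_1$, and filling the majority shells up to $\mu$ shows that $\Phi\le-\mu^4/24+o(\mu^4)$ for $\mu_2=0$. Equation (14) with $u=0$ and $t\to0$ gives $I_{\rm c}\le[1+o(1)]\mu^4/12$. This proves Eq. (15).

We turn to gases in which both components are macroscopic. *Let $U_0>0$, fix $0<\kappa<1/2$, and let $(N_1,N_2)$ maximize $Ze^{(\mu N_1+\mu_2N_2)/T}$ with $\mu_2/\mu\to\kappa$. Then*

$$
n_s\le1-\frac{[1-16\kappa^2(1-\kappa)^2]\,G-o(1)}{(1+3\kappa^2)\,T}. \tag{17}
$$

The leading term contains neither $N$ nor the interaction. For large systems with $\mu$ close to a level, $n_s$ is negative at every fixed temperature below

$$
T_*=\frac{1-16\kappa^2(1-\kappa)^2}{4(1+3\kappa^2)}\,\frac{\hbar\omega}{k_B}. \tag{18}
$$

For example, $k_BT_*=7\hbar\omega/76$ at $\kappa=1/4$. Since Eq. (17) tends to Eq. (15) as $\kappa\to0$, any higher temperature is also reached with a small enough $\kappa$.

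For the proof, note that $H\ge H_0$ and that a trial state with $N_2=0$ gives $\Phi\le-\mu^4/24+o(\mu^4)$. Equation (14) therefore applies. With $u=0$ and $t=\kappa^2$, it yields

$$
\frac{12I_{\rm c}}{\mu^4}\le\frac{2}{3t}\Big[\frac{1+t^2}{(1-t)^{3/2}}-1\Big]+o(1)\le1+3\kappa^2+o(1).
$$

The last step holds because the function of $t$ has a power series with positive coefficients and is thus convex. It tends to $1$ at $t=0$ and is below $7/4$ at $t=1/4$.

To prove confinement, we drop the repulsive interaction of one minority atom. For $|\mathbf x|>b$ and $0<\theta<1$, we have $h\ge\theta h+(1-\theta)b^2/2$. The choice of $N_2$ gives $Z(N_1,N_2-1)\le Ze^{\mu_2/T}$. Hence

$$
Z_b\le Z\,e^{[\mu_2-(1-\theta)b^2/2]/T}\,\mathrm{Tr}\,e^{-\theta h/T},
$$

and the last trace is bounded. For any fixed ratio $b/R>\sqrt\kappa$, a small $\theta$ gives $\Delta\ge c\mu$. The minority is confined to $\sqrt\kappa R$, and Eq. (9) with $\lambda^2=4\kappa(1-\kappa)$ proves Eq. (17).

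The minority concentration is finite over a sizable range of couplings. Let $k_F=\sqrt{2\mu}$, let $a_B=\int V/(4\pi)$ be the Born scattering length, and let $U=4k_Fa_B\mu/(3\pi)$. Suppose that $k_Fa_B$ is fixed and less than $3\pi\kappa/4$, so that $U<\mu_2$. As a trial state, fill the majority shells up to $\mu$ and the minority shells up to $\mu_2-U$. Equation (13) gives $\Phi\le-[\mu^4+(\mu_2-U)^4]/24+o(\mu^4)$. Since $H\ge H_0$, we also have $\Phi\ge-\mu^4/24-\mu_2N_2-o(\mu^4)$. Therefore

$$
N_2\ge\frac{(\mu_2-U)^4}{24\mu_2}-o(\mu^3)\ge cN. \tag{19}
$$

The allowed values of $k_Fa_B$ extend to $3\pi/8\approx1.18$ as $\kappa\to1/2$. Holding $k_Fr_0$ and $U_0/\mu$ fixed also fixes the gas parameter $k_Fa_s$, where $a_s$ is the exact scattering length. The mean-field energy $U$ then grows as $N^{1/3}\hbar\omega$, far outside the regime where interactions only perturb the shells.

Lastly, a species-selective potential removes the restriction on the sign of the interaction. *Enclose the minority in a hard spherical wall of radius $\zeta R$, with $\zeta<1/\sqrt2$. Then, for either sign and any strength of the interaction,*

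$$
n_s\le1-\frac{\mu^3}{16N}\,\frac{(1-\lambda^4)G-o(1)}{T}. \tag{20}
$$

This includes a resonant potential whose range shrinks as any power of $1/\mu$.

The proof of Eq. (9) is unaffected by the wall, and confinement now holds by construction. A majority atom beyond $b\ge(1+\eta)R$ feels a negligible interaction, and $Z(N_1-1,N_2)\le Ze^{\mu/T}$. The estimate of $Z_b$ used for the repulsive gas then gives $\Delta\ge cb^2$ for all such $b$. Integrating Eq. (11) over $b$ and letting $\eta\to0$ yields $I_{\rm c}\le\frac23NR^2[1+o(1)]$, which proves Eq. (20).

If the core does not collapse, in the sense that $N=O(\mu^3)$, the anomaly again occurs below a temperature independent of $N$. In any case, comparison with $N_1=0$ and the bound $H\ge H_0-|U_0|N_1N_2$ give $N_1=O[(\mu+|U_0|N_2)^3]$. With $\mu$ at a level, $n_s$ is thus always negative when $T$ is a sufficiently small power of $1/\mu$.

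These results have limits. They are one-sided bounds, and they do not fix the sign of $n_s$ when $\mu$ lies midway between levels. Equation (15) keeps $r_0$ fixed and is not a statement about zero-range interactions. For an attractive gas with a macroscopic minority in a common trap, confinement has not been proved here, so Eq. (9) is conditional in that case. The condition is realistic: at unitarity, a radius ratio of $0.73(1)$ was measured in an elongated trap at an imbalance of only $44\%$ [12]. The practical reservation of Ref. [5] also remains. The effect is sizable only for $k_BT\lesssim\hbar\omega$, which is very demanding for a large cloud.

In summary, a negative superfluid fraction requires neither a small particle number nor interactions that are weak compared with the shell spacing. In an imbalanced gas with a sufficiently small minority cloud, the nearly circular majority orbitals remain free and give the lower bound (9) on the quantum moment of inertia. This bound proves the anomaly for arbitrarily large systems in three settings: a few attractive minority atoms at any temperature, a repulsive mixture at finite concentration and fixed gas parameter, and a confined minority at any coupling.

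---

[1] A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970).

[2] A. B. Migdal, Nucl. Phys. **13**, 655 (1959).

[3] P. Sindzingre, M. L. Klein, and D. M. Ceperley, Phys. Rev. Lett. **63**, 1601 (1989).

[4] S. Riedl *et al.*, New J. Phys. **13**, 035003 (2011).

[5] Y. Yan and D. Blume, Phys. Rev. Lett. **112**, 235301 (2014); arXiv:1312.4470.

[6] T. Dornheim, arXiv:2005.03881.

[7] T. Dornheim and Y. Yan, arXiv:2201.01048.

[8] E. Gurevich and B. Shapiro, arXiv:cond-mat/9611143.

[9] S. Frauendorf, V. M. Kolomietz, A. G. Magner, and A. I. Sanzhur, arXiv:physics/9807002.

[10] C. Grenier, C. Kollath, and A. Georges, arXiv:1212.6189.

[11] H. Heiselberg and B. Mottelson, Phys. Rev. Lett. **88**, 190401 (2002).

[12] Y. Shin, C. H. Schunck, A. Schirotzek, and W. Ketterle, Nature **451**, 689 (2008).

[13] B. Van Schaeybroeck and A. Lazarides, arXiv:0804.1759.

[14] J. M. Blatt and S. T. Butler, Phys. Rev. **100**, 476 (1955).

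[15] M. Ohya and D. Petz, *Quantum Entropy and Its Use* (Springer, Berlin, 1993).

[16] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, Princeton, 1982).

[17] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, New York, 1971), Sec. XIII.1. If the Laplace transforms of positive measures on $[0,\infty)$ converge for all $\tau>0$, their distribution functions converge at every continuity point of the limit.
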